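\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\Bbbk}
\newcommand{\msc}{\mathcal{C}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ten}{\otimes}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{Homology operations for cosimplicial iterated loop spaces at all primes}
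\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the operations of weight $p$ in the mod $p$ homology spectral sequence of a cosimplicial $E_{n+1}$-space, for every prime $p$ and every $1\le n\le\infty$. For each operation we find the exact pages on which it is defined, its indeterminacy, and the differential it supports. The operations in the Dyer--Lashof range converge to the usual ones on the totalization.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an $E_{n+1}$ operad $\msc$, where $1\le n\le\infty$. For $p=2$ and $n\ge2$, Hackney \cite{H3} constructed Dyer--Lashof operations in the homology spectral sequence of a cosimplicial $\msc$-space $X$. We extend his theorem to all $p$ and $n$, enlarge the range of the operations, and obtain the optimal pages.

Index the spectral sequence so that $E^2_{-s,t}=\pi^sH_t(X;\mathbb F_p)$, and write $E^r=Z^r/B^r$ with $B^r\subset Z^r\subset E^2$. Put $c=p-1$, $N=nc$, $a^{\pm}=\max(\pm a,0)$, and
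\[ I_q=\{\,i\in\mathbb Z \mid i\equiv qc \text{ or } qc-1 \pmod{2c}\,\}. \]
Thus $I_q=\mathbb Z$ if $p=2$. Given a bidegree $(-s,t)$, an index $i$ and a page $2\le r<\infty$, set
\begin{gather*}
q=t-s,\qquad S=sc,\qquad v=i-S,\qquad \rho=r-1,\qquad \kappa=\min(r-2,s-1)^+,\\
\eta_i=\max(p\rho,\rho+v),\qquad
\nu_i=\begin{cases}\infty & i\le N-c\\ N+(N+1-i)^+\rho & i>N-c.\end{cases}
\end{gather*}

\begin{theorem}\label{T:main}
Let $X$ be a cosimplicial $\msc$-space. For $i\in I_q$ there are natural operations
\begin{align*}
Q_i&:E^2_{-s,t}\to E^2_{-s-v^-,\;pt+v^+} & &0\le i\le\max(N,S+N-1),\\
R_i&:E^2_{-s,t}\to E^2_{-s-(N+1-v),\;pt+N} & &N<i<S+N.
\end{align*}
All are homomorphisms, except for $Q_N$ when $s=0$. They have the following properties.
\begin{enumerate}
\item[(a)] $Q_i(Z^r)\subset Z^u$, where $u=1+\min(\eta_i,\nu_i)-v^+$.
\item[(b)] If $i\le N$, or if $v^++\kappa\min(i-N,p)<N$, then $Q_i(B^r)\subset B^w$, where
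\[ w=2+\kappa+\min(i\kappa,\,c\kappa,\,v^-). \]
\item[(c)] $R_i(Z^r)\subset Z^u$ and $R_i(B^r)\subset B^w$, where
\[ u=\begin{cases}1+p\rho&\eta_i\le N\\ \infty&\eta_i>N,\end{cases}\qquad w=2+\min\bigl(N-v^+,\ \kappa\min(i-N,p)\bigr). \]
\item[(d)] For $t\ge s$, no $u$ can be increased and no $w$ can be decreased. If the hypothesis of (b) fails, then for some $X$ the operation $Q_i$ takes an element of $B^r$ to a class that supports a nonzero differential.
\end{enumerate}
\end{theorem}

So in cases (b) and (c) the operation induces a map $E^r\to Z^u/B^w$, and it induces $E^r\to E^m$ for all $X$ precisely when $w\le m\le u$. For $p=2$ the usual name of $Q_i$ is $Q^{q+i}$. For odd $p$ it is, up to a unit, $\beta^\epsilon Q^m$ with $i=(2m-q)c-\epsilon$; the indices $N$ and $N-1$ give Cohen's $\xi$ and $\zeta$. We call $Q_i$ \emph{vertical} if $v\ge0$ and \emph{horizontal} if $v\le0$.

There are also a product and a Browder bracket on each page. In the next theorem, $\doteq$ means equality up to multiplying each term by a unit independent of $X$, $x$ and $y$. When $N\in I_q$, we read $R_Nx$ as $\ad(x)^{c}y$. If moreover $p$ is odd, we read $R_{N-1}x$ as $\sigma(x,y)$, a Lie polynomial of degree $p-2$ in $x$ and degree $2$ in $y$ defined in Section~\ref{S:def}.

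\begin{theorem}\label{T:diff}
Let $x\in Z^r_{-s,t}$, and let $y\in Z^r$ represent $d^r[x]$. With $u$ as in Theorem~\ref{T:main}(a),
\[ d^u\,Q_ix\doteq\begin{cases} Q_{i+c}\,y&\eta_i<\nu_i\\ Q_{i+c}\,y+R_ix&\eta_i=\nu_i\\ R_ix&\eta_i>\nu_i.\end{cases} \]
If $i>N-c$ and $\eta_i\le\nu_i$, then $d^{\,1+p\rho+N-\nu_i}R_ix\doteq R_{i+c}\,y$. If $q$ is even, then $d^{\,1+c\rho}(x^cy)\doteq Q_{c-1}y$.

Every natural operation of weight $p$ on $r$-cycles is represented by a linear combination of the classes $Q_ix$, $R_ix$, $Q_iy$, $R_iy$ and Poisson polynomials in $x$ and $y$.
\end{theorem}

For $i\le N$ the operations converge to those on $H_*(\Tot X)$ (Theorem~\ref{T:conv}). For $n=\infty$, products and the $Q_i$ generate the operations of every weight (Proposition~\ref{P:allweights}). For finite $n$ our classification is only in weight $p$; we do not prove the corresponding generation statement.

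The theorem of \cite{H3} concerns $p=2$, $n\ge2$ and $i\le n$. It builds on the mod $2$ case $n=\infty$, due to Turner \cite{Turner} and reproved in \cite{H1,H2}. Theorem~\ref{T:main} adds to it even at $p=2$.
\begin{itemize}
\item The range extends beyond $i=n$. For instance, if $n>2r-4$, all of the horizontal operations $Q_0,\dots,Q_s$ induce maps $E^r\to E^w$, however large $s$ is.
\item Our $w$ equals that of \cite{H3} when $s\ge r-1$, and is smaller otherwise. For instance, if $i\le n$ and $r\ge 2s$, then $Q_i$ maps $E^r$ to $E^r$.
\item One case of \cite[Theorem 1.1]{H3} needs a correction, because the top horizontal operation need not survive to $E^w$. Take $n=i=2$ and $r=s=5$. The target stated there is $E^8$, but $d^7Q_2x=[x,d^5x]$ is nonzero in the universal example. The correct target is $Z^7/B^8$.
\end{itemize}

Vertical operations in Eilenberg--Moore spectral sequences go back to \cite{LM,Bahri}. Sawka \cite{Sawka} gave a complete list of odd-primary Steenrod operations in first-quadrant spectral sequences, with a Kudo transgression theorem; our formula for $x^cy$ is of that type. For power operations in other spectral sequences see \cite{BM,Bald}. The $R_i$ come from the restricted Lie structure of $H_*X$, and operations on derived Lie algebras are studied in \cite{Zhang,NF}. At $p=2$ the classes which define the $R_i$ already occur in the calculation of $E^2$ in \cite{H3}.

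As in \cite{H1,H3}, we work with extended powers of the Bousfield--Kan universal examples. In \cite{H3} the differentials for these were computed only in part when $n$ and $r$ are finite. Our main step, Theorem~\ref{T:normal}, splits the whole filtered complex into explicit summands of dimension two and four.

\subsection{Notation and conventions}
We work over $\K=\mathbb F_p$. Let $G=\Sigma_p$, let $G_a=\Sigma_{p-a}\times\Sigma_a$, and let $\chi$ be the sign representation. Operads are $\Sigma$-free, and $S_*$ denotes normalized chains. A \emph{cosimplicial algebra} is a cosimplicial object in $S_*\msc$-algebras, such as $S_*X$. We prove Theorems~\ref{T:main} and~\ref{T:diff} for cosimplicial algebras as well; for these, (d) holds without the assumption $t\ge s$.

For a cosimplicial chain complex $Y$, let $CY$ be the conormalized bicomplex and $TY$ its product total complex, with the column filtration $F^{-s}$. A levelwise quasi-isomorphism induces a quasi-isomorphism on each $F^{-s}TY$.

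We also filter $TY$ by \emph{rows}, using the levelwise truncations $T(\tau_{\ge t}Y)$. In total degree $t-s$, this subcomplex consists of those $z\in F^{-s}$ with $\partial z\in F^{-s-1}$. The row filtration is therefore the d\'ecalage of the column filtration, and it gives the same spectral sequence from $E^2$ on \cite[1.3.4]{Deligne}. The differential $d^r$ raises the row by $r-1$.

A finite-dimensional filtered complex is a direct sum of filtered complexes of dimensions one and two. Discarding the summands whose differential is nonzero on the associated graded leaves a \emph{minimal model}. For the row filtration, the associated graded of the minimal model is $E^2$, and its differential strictly raises filtration. A filtered chain map induces a filtered chain map of minimal models which gives the same map on $E^2$. The \emph{leading term} of an element is its class in the associated graded. Any lifts of a homogeneous basis of $E^2$ form a basis adapted to the filtration.

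Let $K_{st}$ be the cosimplicial chain complex whose conormalization is $\K$ in bidegree $(-s,t)$. For $2\le r\le\infty$, define $D_{rst}$ by giving $CD_{rst}$ the basis
\[ \imath_j\in(-s-j,\,t+j),\qquad \imath_j'\in(-s-j-1,\,t+j)\qquad(0\le j<r), \]
with $d_h\imath_j=\imath'_j$, $d_v\imath_j=-\imath'_{j-1}$ and $d_v\imath_0=0$. For $t\ge s$ this is the reduced chain complex of the pointed cosimplicial space $\mathbf D_{(r,s,t)}$ of Bousfield and Kan \cite{BK,H1}. For finite $r$ the complex $TD_{rst}$ is acyclic, and the levelwise homology is
\[ H_*D_{rst}=K_{st}\oplus K_{s+r,\,t+\rho}. \]
The second summand comes from the subobject spanned by $\imath'_{r-1}$. We write $x$ and $y$ for the two generators of $E^2(D_{rst})$.

Sending the $\imath_j$ to the components of an $r$-cycle gives the universal property \cite{BK,H1}. It says that a class in $Z^r_{-s,t}(Y)$, and any representative in $Z^r$ of its differential, are the images of $x$ and $y$ under some map $D_{rst}\to Y$.

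No differential $d^j$ with $j>s$ can hit column $-s$. Hence $B^r_{-s,t}=0$ if $\kappa=0$. If $\kappa>0$, each element of $B^r_{-s,t}(Y)$ is the image of $y$ under a map
\begin{equation}\label{E:bdry} D_{\kappa+1,\;s-\kappa-1,\;t-\kappa}\to Y. \end{equation}

\subsection{External operations}
Let $U=\K^p$ be the permutation module. Contraction with the augmentation gives an exact sequence
\[ 0\to\chi=\Lambda^pU\to\Lambda^{c}U\to\dots\to\Lambda^1U\to\K\to0. \]
For $0<j<p$, the module $\Lambda^jU$ is induced from the character $\chi\boxtimes1$ of $\Sigma_j\times\Sigma_{p-j}$, so it is projective. Splicing the sequence with its twists by $\chi$ gives a projective resolution $W$ of $\K$, with
\[ W_{ac+j-1}=\Lambda^jU\ten\chi^a\qquad(a\ge0,\ 1\le j\le c). \]
By Frobenius reciprocity, $W_i\ten_G\chi^q$ is one-dimensional if $i\in I_q$ and zero otherwise. Call its generator $e_i$. The only differentials of $W\ten_G\chi^q$ that could be nonzero are multiplication by $\pm p$, so they vanish. The brutal truncation $\sk_NW$ has homology $\K$ in degree $0$ and
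\[ L=\ker(U\to\K)\ten\chi^n \]
in degree $N$. For $n=\infty$, put $\sk_NW=W$.

\begin{lemma}\label{L:split}
The complex $M=S_*\msc(p)$ is $G$-homotopy equivalent to $\sk_NW\oplus P$, where $P$ is a graded projective module with zero differential.
\end{lemma}

\begin{proof}
For $n=\infty$ take $P=0$. For finite $n$, the module $H_*M$ is the arity $p$ part of the Poisson operad with bracket of degree $n$ \cite{Cohen}. It is concentrated in degrees $jn$ with $0\le j\le c$. The module $H_{jn}M$ is a sum of modules induced from stabilizers of partitions of $\{1,\dots,p\}$ into $p-j$ blocks. For $0<j<c$ these stabilizers contain no $p$-cycle, so $H_{jn}M$ is projective.

Projective $\K G$-modules are also injective, so these homology modules split off $M$ as direct summands. The complement has homology only in degrees $0$ and $N$. It is equivalent to a bounded complex of projectives, since $\msc(p)$ is equivalent to a free $G$-manifold. Injectivity lets us cancel its terms above degree $N$. What remains is the $N$-skeleton of a projective resolution of $\K$.

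Any such skeleton is equivalent to the $N$-skeleton of the minimal resolution plus a projective module in degree $N$. For $\sk_NW$ itself this projective module is a summand of $L$. It is zero, because $\dim L=p-1$ and the dimension of a projective module is divisible by $p$.
\end{proof}

Fix such an equivalence, compatible with the augmentations, and define
\[ \e^N(Y)=\sk_NW\ten_GY^{\ten p}. \]
A cosimplicial algebra has a natural structure map $\e^N(Y)\to Y$. The functor $\e^N$ preserves quasi-isomorphisms. As in \cite[1.1]{May}, there is a natural isomorphism of levelwise homology
\begin{equation}\label{E:formal} H_*\e^N(Y)\cong H_*\e^N(H_*Y). \end{equation}

\section{Calculation of $E^2$}\label{S:e2}

In Sections~\ref{S:e2} and~\ref{S:pages}, the \emph{degree} of a class is its total degree minus $pq$, and its \emph{height} is its row minus $pt$.

\begin{lemma}\label{L:kunneth}
If $CY$ is finite-dimensional, there is a natural quasi-isomorphism
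\[ T\e^N(Y)\to\sk_NW\ten_G(TY)^{\ten p}. \]
\end{lemma}

\begin{proof}
The bicomplex $C(Y^{\ten p})$ is finite-dimensional, so the source is $\sk_NW\ten_GT(Y^{\ten p})$. The cosimplicial shuffle map $T(Y^{\ten p})\to(TY)^{\ten p}$ is a $G$-equivariant quasi-isomorphism, and $\sk_NW$ consists of projectives.
\end{proof}

Thus $H_*T\e^N(K_{st})$ has basis $e_i\ten x^{\ten p}$, for $i\in I_q$ and $0\le i\le N$. Put $i_1=\max(N,S+N-1)$.

\begin{proposition}\label{P:sphere}
The page $E^2(\e^N K_{st})$ has a basis consisting of the following classes, for $i\in I_q$:
\[ \begin{array}{llll}
\fq_i, & 0\le i\le i_1, & \text{of degree } i & \text{and height } v^+,\\
\fr_i, & N<i\le i_1, & \text{of degree } i-1 & \text{and height } N.
\end{array} \]
For $i\le N$, the class $\fq_i$ detects $e_i\ten x^{\ten p}$. For $i>N$, a nonzero differential takes $\fq_i$ to $\fr_i$. If $N'>N$, the map $\e^N\to\e^{N'}$ preserves $\fq_i$ and sends $\fr_i$ to zero on $E^2$.
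\end{proposition}

\begin{proof}
First let $N=\infty$, and let $V$ be $K_{st}$ regarded as a cosimplicial graded vector space. The part of $E^2$ of height $b$ is $\pi^*H_b(G;V^{\ten p})$.

For $b>0$, the group $H_b(G;V^{\ten p})$ is zero if $b\notin I_t$. If $b\in I_t$, it is naturally isomorphic to $V$ by $z\mapsto e_b\ten z^{\ten p}$. Indeed, a basis of $V$ decomposes $V^{\ten p}$ into one copy of $\chi^t$ for each basis vector, plus modules induced from proper Young subgroups. The latter are projective. The cross terms of $(z+z')^{\ten p}$ also factor through projectives, so the map is additive.

Now $b\in I_t$ if and only if $S+b\in I_q$. So the positive heights contribute one class in column $-s$ for each degree $i\in I_q$ with $i>S$. At height $0$ all classes lie in columns $\le-s$, because $V$ vanishes in cosimplicial degrees below $s$; equivalently, they have degree at most $S$. There is no room for a differential. There are finitely many columns, so Lemma~\ref{L:kunneth} shows that height $0$ has one class in each degree $i\in I_q\cap[0,S]$, and no others. Let $\fq_i$ be the class detecting $e_i\ten x^{\ten p}$.

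Now let $N$ be finite. The heights below $N$ are unchanged, and those above $N$ vanish. The truncation $T\tau_{<pt+N}\e^N(K_{st})$ is quasi-isomorphic to the same truncation of $\e^\infty(K_{st})$. Its homology therefore has basis $\fq_i$ with $i<S+N$. Consider
\[ H_*T\e^N(K_{st})\to H_*T\tau_{<pt+N}\e^N(K_{st}). \]
This map takes $e_i\ten x^{\ten p}$ to $\fq_i$, except when $s=0$ and $i=N$, where it takes it to zero. The third term of the long exact sequence is the part of $E^2$ of height $N$. A basis for that term consists of the images $\fr_i$ of the $\fq_i$ with $N<i<S+N$ under the connecting map, together with a class $\fq_N$ if $s=0$ and $N\in I_q$.

Finally, $\fr_i$ lies to the left of column $-s$. There $E^2(\e^{N'}K_{st})$ vanishes at height $N$.
\end{proof}

Now let $r$ and $N$ be finite. Put $i_2=S+c\rho+N-1$, so that $i_2\ge i_1$.

\begin{proposition}\label{P:e2}
The page $E^2(\e^ND_{rst})$ has a basis consisting of the following classes, for $i\in I_q$:
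\[ \begin{array}{c|c|c|c}
\text{class}&\text{range}&\text{degree}&\text{height}\\ \hline
\fa_i&-c\le i\le i_1&i& v^+\ \text{ if } i\ge0,\quad -i\rho\ \text{ if } i<0\\
\fb_i&-c\le i\le i_2&i-1&\eta_i\\
\fc_i&N-c<i\le i_1&i-1&\nu_i\\
\fd_i&N-c<i\le i_2&i-2&p\rho+N
\end{array} \]
If $N\notin I_q$ there are two more classes: $\fm$, of degree $N-c+1$ and height $N+(c-1)\rho$, and $\fm'$, of degree $N-c$ and height $N+c\rho$.

For $N'>N$, the map $\e^N\to\e^{N'}$ preserves the $\fa_i$ and $\fb_i$ and kills the other classes on $E^2$.
\end{proposition}

\begin{proof}
By \eqref{E:formal} we may replace $D_{rst}$ by $K_{st}\oplus K_{s+r,t+\rho}$. Decompose according to the number $a$ of tensor factors from the second summand.

By Proposition~\ref{P:sphere}, the term $a=0$ gives $\fa_i=\fq_i$ for $i\ge0$ and $\fc_i=\fr_i$ for $i>N$. Since $I_{q-1}=I_q+c$, the term $a=p$ gives $\fb_i=\fq_{i+c}$ and $\fd_i=\fr_{i+c}$. The height of $\fb_i$ is $p\rho+(i+c-(s+r)c)^+=\eta_i$.

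For $0<a<p$ the order of $G_a$ is prime to $p$. By the K\"unneth theorem the contribution is
\[ H_*(\sk_NW)\ten_{G_a}\bigl(x^{\ten(p-a)}\ten y^{\ten a}\bigr), \]
where $G_a$ acts on the second factor by $\chi^q\boxtimes\chi^{q-1}$. A class coming from $H_0$ has degree $-a$ and height $a\rho$. A class coming from $L$ has degree $N-a$ and height $N+a\rho$. For $p=2$ there is one of each, and we call them $\fa_{-1}$ and $\fc_N$.

Let $p$ be odd. The character is trivial exactly when $q$ is even and $a=1$, or $q$ is odd and $a=c$. In both cases $-a$ is the only element of $I_q\cap[-c,-1]$, and we call the class $\fa_{-a}$. Next, as a $G_a$-module,
\[ \ker(U\to\K)\cong(\St_{p-a}\boxtimes1)\oplus(1\boxtimes\St_a)\oplus1. \]
Here $\St_m$ is the standard representation of dimension $m-1$, which is irreducible for $2\le m<p$, and $\St_2=\chi$.

If $n+q$ is even, that is, if $N\in I_q$, we need the multiplicity of $1\boxtimes\chi$ in this module. It is one for $a=1,2$ and zero otherwise. This gives $\fc_N$ and $\fc_{N-1}$. If $n+q$ is odd, we need the multiplicity of $\chi\boxtimes1$. It is one for $a=c-1,c$ and zero otherwise. This gives $\fm$ and $\fm'$. In the latter case $I_q$ does not meet $(N-c,N]$, so the table is complete.

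The last assertion follows from Proposition~\ref{P:sphere} and the vanishing of $H_N(\sk_{N'}W)$.
\end{proof}

\section{The remaining pages}\label{S:pages}

\begin{theorem}\label{T:normal}
Let $r$ and $N$ be finite. The minimal model $E$ of $T\e^N(D_{rst})$ has a basis whose leading terms are unit multiples of the classes in Proposition~\ref{P:e2}, and which satisfies
\[ \partial\fa_i=\fb_i+\fc_i,\qquad \partial\fb_i=\fd_i,\qquad \partial\fc_i=-\fd_i,\qquad \partial\fm=\fm'. \]
Here basis elements are named after their leading terms, and a symbol outside its range is zero.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:kunneth}, $E$ is acyclic. The inclusion $K_{s+r,t+\rho}\subset D_{rst}$ induces a map of minimal models which is injective on associated gradeds. Let $E''\subset E$ be its image. By Proposition~\ref{P:sphere} we can choose lifts $\fb_i,\fd_i\in E''$ with $\partial\fb_i=\fd_i$. Choose lifts of the other classes arbitrarily.

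\emph{Step 1: comparison with a larger skeleton.} Choose a multiple $N'$ of $c$ with $N'>i_2+c+2$. Let $E'$ be the corresponding minimal model, with lifts chosen in the same way. In degrees at most $i_2$, its only basis elements are the $\fa'_i$ and the cycles $\fb'_i$. Since $E'$ is acyclic, $\fb'_i$ is the boundary of a combination of $\fa'_i$ and $\fb'_{i+1}$ for $i\le i_1$. Hence $\partial\fa'_i\doteq\fb'_i$.

Let $f:E\to E'$ be the comparison map. By Proposition~\ref{P:e2}, $f(\fa_i)$ is $\fa_i'$ plus a multiple of $\fb'_{i+1}$. Therefore
\begin{equation}\label{E:height} f(\partial\fa_i)\doteq\fb'_i,\quad\text{which has height exactly }\eta_i. \end{equation}

\emph{Step 2: the possible terms of $\partial\fa_i$.} If $N\notin I_q$, then $p$ is odd and $N-c\in I_q$. The next element of $I_q$ is $N+c-1$, so
\begin{equation}\label{E:gap} N-c+1,\ N-c+2\notin I_q. \end{equation}
Thus neither $\fm$ nor $\fm'$ has degree $i-1$. The basis elements of that degree are among $\fa_{i-1}$, $\fb_i$, $\fc_i$ and $\fd_{i+1}$.

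The element $\fa_{i-1}$ cannot occur in $\partial\fa_i$. For $i<0$ it does not exist, and for $i>0$ it is no higher than $\fa_i$. For $i=0$ it has height $\rho$, while the other candidates have height at least $p\rho=\eta_0$. If it occurred, $f(\partial\fa_0)$ would have height $\rho$, contrary to \eqref{E:height}. So
\[ \partial\fa_i=\lambda_1\fb_i+\lambda_2\fc_i+\lambda_3\fd_{i+1}. \]
By the table, $\fd_{i+1}$ is strictly higher than both $\fb_i$ and $\fc_i$.

\emph{Step 3: if $\eta_i\le\nu_i$, then $\lambda_1\ne0$.} The map $f$ kills the leading term of $\fc_i$, so $f(\fc_i)$ has height greater than $\nu_i$. If $\lambda_1$ were zero, $f(\partial\fa_i)$ would have height greater than $\eta_i$. This contradicts \eqref{E:height}.

\emph{Step 4: if $i>N-c$, then $\lambda_2\ne0$.} The homology of $E''$ is spanned by the $\fb_j$ with $j\le N-c$, which have degree less than $N-c$. Since $E$ is acyclic,
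\[ H_i(E/E'')\cong H_{i-1}(E'')=0. \]
If $\lambda_2$ were zero, $\fa_i$ would be a cycle in $E/E''$, and hence a boundary. But every basis element of $E/E''$ of degree $i+1$ is at least as high as $\fa_i$: it is either $\fa_{i+1}$, or has height at least $N\ge v^+$. As $\partial$ strictly raises height, this is impossible.

\emph{Step 5: change of basis.} If $i\le N-c$, replace $\fb_i$ by $\partial\fa_i$. Its leading term is $\lambda_1\fb_i$, which is nonzero by Step 3.

If $N-c<i\le i_1$, first multiply $\fb_i$ and $\fd_i$ by $\lambda_1$ when $\lambda_1\ne0$. Then replace $\fc_i$ by $\partial\fa_i-\fb_i$. This element has leading term $\lambda_2\fc_i$. When $\lambda_1\ne0$ that is clear, and when $\lambda_1=0$ it holds because $\nu_i<\eta_i$ by Step 3. The leading term is nonzero by Step 4. The first three formulas now hold.

The elements $\fa_i,\fb_i,\fc_i,\fd_i$ span an acyclic subcomplex, so the quotient of $E$ by it is acyclic. Hence, if $\fm$ exists, $\fm'$ occurs in $\partial\fm$. By \eqref{E:gap}, the only other basis element of degree $N-c$ is $\fa_{N-c}$, which is no higher than $\fm$. So $\partial\fm\doteq\fm'$, and we rescale $\fm'$.
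\end{proof}

If $i>i_1$, so that $\fa_i$ and $\fc_i$ are absent, then $v\ge N$ and $\eta_i>N=\nu_i$. The theorem therefore gives the following uniform description.

\begin{corollary}\label{C:diffs}
Up to units, the nonzero differentials for $\e^N(D_{rst})$ are $\fm\mapsto\fm'$ and
\[ \begin{array}{lll}
\fa_i\mapsto\fb_i, & \fc_i\mapsto\fd_i & \text{if }\eta_i<\nu_i,\\
\fa_i\mapsto\fb_i+\fc_i,\quad & \fb_i\mapsto\fd_i,\ \ \fc_i\mapsto\fd_i\quad & \text{if }\eta_i=\nu_i,\\
\fa_i\mapsto\fc_i, & \fb_i\mapsto\fd_i & \text{if }\eta_i>\nu_i,
\end{array} \]
omitting those which involve absent classes. Each occurs on the page given by one plus the difference of the heights. \qed
\end{corollary}

The map $\e^N(D_{rst})\to\e^\infty(D_{rst})$ is an isomorphism on levelwise homology at heights below $N$. It therefore identifies all differentials between those heights. Letting $N$ grow, we see that Proposition~\ref{P:e2} and Corollary~\ref{C:diffs} also hold for $N=\infty$, where only the $\fa_i$ and $\fb_i$ occur.

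\section{Definition of the operations and additivity}\label{S:def}

A class $x\in\pi^sH_tY$ is represented by a map $K_{st}\to H_*Y$, which is unique up to cosimplicial homotopy. Functors applied levelwise preserve such homotopies \cite{DP}. By \eqref{E:formal}, $x$ therefore determines a map $E^2(\e^NK_{st})\to E^2(\e^NY)$.

\begin{definition}
For a cosimplicial algebra $Y$, let $Q_ix$ and $R_ix$ be the images of $\fq_i$ and $\fr_i$ under the composite $E^2(\e^NK_{st})\to E^2(\e^NY)\to E^2(Y)$.
\end{definition}

These have the bidegrees stated in Theorem~\ref{T:main}. By the proof of Proposition~\ref{P:sphere}, $Q_i$ is induced for $v>0$, up to a unit, by the levelwise Dyer--Lashof operation. For $v\le0$ it depends only on the product of $H_*Y$. In particular $Q_0x\doteq x^p$. For $p=2$ and $i\le n$, the class $\fa_i$ is the only nonzero class in its bidegree, so $Q_i$ is the operation of \cite{H3}.

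The product and the Browder bracket are constructed as in \cite{H3}. Compose the Alexander--Whitney map $TY\ten TY\to T(Y\ten Y)$ with the action of a point of $\msc(2)\simeq S^n$, or of a fundamental cycle. These composites are filtered chain maps, so they give pairings on every page for which the differentials are derivations. On $E^2$ they are induced by the Poisson structure of $H_*Y$.

\begin{proposition}\label{P:add}
The operations $Q_i$ and $R_i$ are additive, except for $Q_N$ when $s=0$.
\end{proposition}

\begin{proof}
Write $K=K_{st}$. A sum $x+x'$ is represented by $K\to K\oplus K\to H_*Y$, where the first map is the diagonal. The complex $\e^N(K\oplus K)$ consists of two copies of $\e^N(K)$ and the cross terms $\sk_NW\ten_{G_a}K^{\ten p}$ for $0<a<p$. An operation is additive if its defining class has zero component in the cross terms.

The $E^2$ page of a cross term lies in bidegrees $(-ps,pt)$ and $(-ps,pt+N)$, so it has no differentials. As $\fr_i$ is hit by a differential, its component there is zero. The class $\fq_i$ has one of these two bidegrees only if $i=0$, or if $s=0$ and $i=N$. Finally, $x\mapsto x^p$ is additive because $E^2$ is graded commutative.
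\end{proof}

In the exceptional case, $Q_N$ is the restriction of the top operation on $H_t(Y^0)$. Its deviation from additivity is given by Cohen's formula \cite{Cohen}, which at $p=2$ is the bracket. Since $B^r_{0,t}=0$, this causes no difficulty in passing to $E^r$.

Let $D_{rst}\to Y$ be a map to a cosimplicial algebra, and keep the names $x$ and $y$ for the images of the generators. Under $E^2(\e^ND_{rst})\to E^2(Y)$ we have, up to units,
\begin{equation}\label{E:dict}
\begin{aligned}
\fa_i&\mapsto Q_ix\quad(i\ge0), &\qquad \fb_i&\mapsto Q_{i+c}\,y, &\qquad \fa_{-a}&\mapsto x^{p-a}y^a,\\
\fc_i&\mapsto R_ix\quad(i>N), & \fd_i&\mapsto R_{i+c}\,y, & \fc_N&\mapsto\ad(x)^cy.
\end{aligned}
\end{equation}
Only the last formula needs comment. The classes coming from $L\subset H_NM$ map to Lie polynomials, since $H_NM$ is the Lie part of the Poisson operad. This module is free of rank one over $\K\Sigma_{p-1}$, generated by the iterated bracket with the last variable innermost. So $\fc_N$ is a nonzero multiple of $\ad(x)^cy$ in the universal example.

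For odd $p$, we define $\sigma(x,y)$ to be the Lie polynomial given by $\fc_{N-1}$. We do not need a formula for it; compare the classes $\tau_1$ and $\sigma_1$ of \cite{CMN}.

\section{Operations on the higher pages}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The operations were defined, and shown to be additive, in Section~\ref{S:def}.

Let $x\in Z^r_{-s,t}(Y)$, and choose a map $D_{rst}\to Y$ representing it. By Corollary~\ref{C:diffs}, the class $\fa_i$ supports a nonzero differential on page $1+\min(\eta_i,\nu_i)-v^+$. For $i>N$ we have $\nu_i=N$. Then $\fc_i$ supports a nonzero differential on page $1+p\rho$ if $\eta_i\le N$, and is a permanent cycle otherwise. With \eqref{E:dict}, this proves (a) and the first half of (c).

Next consider $B^r_{-s,t}$. If $\kappa=0$ this group vanishes, the hypothesis of (b) holds, and both values of $w$ are $2$. So let $\kappa>0$, and use the universal example \eqref{E:bdry}. Put $j=i-c$. In that example $Q_iy=\fb_j$ and $R_iy=\fd_j$. The parameters $\rho$ and $v$ for its $j$th summand are $\kappa$ and $v+c\kappa$, where $v=i-S$ as before. Hence, in that example,
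\[ \eta_j=p\kappa+v^+,\qquad \nu_j=\begin{cases}\infty&i\le N\\ p\kappa+N-\kappa\min(i-N,p)&i>N.\end{cases} \]
The hypothesis of (b) says precisely that $\eta_j<\nu_j$. If it fails, $\fb_j$ supports a nonzero differential. If it holds, $\fb_j$ is hit by $\fa_j$, and the difference of their heights is
\[ \begin{cases}
p\kappa+v^+-(v+c\kappa)^+=\kappa+\min(c\kappa,v^-) & i\ge c\\
p\kappa-(c-i)\kappa=\kappa+i\kappa & i<c.
\end{cases} \]
When $i<c$ we have $v^-=S-i>c\kappa$, because $s\ge\kappa+1$. So in both cases the difference is $\kappa+\min(i\kappa,c\kappa,v^-)=w-2$. Thus $\fb_j$ lies in $B^w$ and not in $B^{w-1}$. This proves (b).

The class $\fd_j$ is hit from height $\max(\eta_j,\nu_j)$. Here the difference of heights is
\[ p\kappa+N-\max(\eta_j,\nu_j)=\min\bigl(N-v^+,\ \kappa\min(i-N,p)\bigr). \]
This proves the second half of (c).

All these pages are exact in $\e^N(D)$, where $D$ is the relevant universal example. By Lemma~\ref{L:split}, $\e^N(D)$ is a summand, up to levelwise quasi-isomorphism, of the free cosimplicial algebra on $D$. This proves (d) for algebras. If $t\ge s$, then in both cases $D$ is the reduced chain complex of a pointed cosimplicial space $\mathbf D$. Take
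\[ X=\coprod_{k\ge0}\msc(k)\times_{\Sigma_k}\mathbf D^{\times k}. \]
Since $S_*\mathbf D=\K\oplus D$, the complex $\e^N(D)$ is again a summand of $S_*X$ up to levelwise quasi-isomorphism. This proves (d) for spaces.
\end{proof}

We now make the last assertion of Theorem~\ref{T:diff} precise. The free cosimplicial algebra on $Y$ is $\bigoplus_k\F_k(Y)$, where $\F_k(Y)=S_*\msc(k)\ten_{\Sigma_k}Y^{\ten k}$. A natural operation on $r$-cycles of bidegree $(-s,t)$ of cosimplicial algebras is determined by its value in the spectral sequence of the free algebra on $D_{rst}$. We say it has \emph{weight $k$} if this value lies in the summand $\F_k(D_{rst})$.

\begin{proof}[Proof of Theorem~\ref{T:diff}]
The differentials are the images of those in Corollary~\ref{C:diffs} under \eqref{E:dict}. The formula for $x^cy$ is $\fa_{-1}\mapsto\fb_{-1}$.

For the last assertion, Lemma~\ref{L:split} and the K\"unneth theorem give
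\[ E^2(\F_pD_{rst})\cong E^2(\e^ND_{rst})\ \oplus\ \bigl(P\ten_GE^2(D_{rst})^{\ten p}\bigr). \]
The second summand consists of Poisson polynomials in $x$ and $y$, because $P\subset H_*M$. So do the terms with $0<a<p$ in the proof of Proposition~\ref{P:e2}. The remaining basis elements are the $Q_ix$, $R_ix$, $Q_iy$ and $R_iy$. Every later page is a subquotient of $E^2$.
\end{proof}

\begin{proposition}\label{P:allweights}
If $n=\infty$, every natural operation on $r$-cycles, of any positive weight, is represented by an expression in $x$ and $y$ formed from sums, products and the $Q_i$.
\end{proposition}

\begin{proof}
Let $Y$ be any cosimplicial chain complex. Then $H_*Y$ is homotopy equivalent to a sum of objects $K_{st}$. By Proposition~\ref{P:sphere}, $E^2(\F_pY)$ is therefore spanned by the values of the $Q_i$ and by products; the products account for the cross terms, which are induced from proper Young subgroups.

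Let $k>1$. If $k$ is not a power of $p$, some $\binom ka$ with $0<a<k$ is prime to $p$. The transfer then gives a natural section of
\[ H_*\F_a(Y)\ten H_*\F_{k-a}(Y)\to H_*\F_k(Y). \]
If $k$ is a power of $p$, the subgroup $\Sigma_{k/p}\wr\Sigma_p$ has index prime to $p$. The transfer then gives a natural section of
\[ H_*\F_p(\F_{k/p}Y)\to H_*\F_k(Y). \]
In either case the map is surjective on cohomotopy. Take $Y=D_{rst}$ and induct on $k$.
\end{proof}

\section{Convergence of operations}

In this section spaces are simplicial sets. Let $X$ be a cosimplicial $\msc$-space, and put $Z=\Tot X$ and $Y=S_*X$. The projection $\Delta^\bullet\times Z\to Z$ is a levelwise equivalence. Evaluation $\Delta^\bullet\times Z\to X$ therefore induces a map
\[ \phi:H_*Z\cong H_*TS_*(\Delta^\bullet\times Z)\to H_*TY. \]
This is the map Bousfield uses to filter $H_*Z$ \cite{Bousfield}. We say that $x\in E^2_{-s,t}$ \emph{detects} $z\in H_qZ$ if $\phi(z)$ is represented by a cycle in $F^{-s}TY$ whose class is $x$.

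For $i\in I_q\cap[0,N]$, let $Q_iz\in H_*Z$ be the image of $e_i\ten z^{\ten p}$ under $\e^N(S_*Z)\to S_*Z$. Up to units, these are the operations of \cite{Cohen}. In this range Theorem~\ref{T:main} gives $u\ge r$, so $Q_i$ also acts on $E^\infty$. The case $p=2$ of the following theorem is in \cite{H2,H3}.

\begin{theorem}\label{T:conv}
Let $i\in I_q$ with $0\le i\le N$. If $x$ detects $z$, then $Q_ix$ detects $Q_iz$. In particular,
\[ Q_i(F^{-s}H_qZ)\subset F^{-s-v^-}H_{pq+i}Z, \]
and the induced map of filtration quotients agrees with the operation on $E^\infty$.
\end{theorem}

\begin{proof}
Put $D=D_{\infty,0,q}$. Maps $D\to Y$ correspond to $q$-cycles of $TY$, and chain homotopies between them correspond to homologies between cycles. The quotient map $D\to K_{0q}$ is a levelwise quasi-isomorphism. Let $\varepsilon_i\in H_*T\e^N(D)$ be the class corresponding to $e_i\ten x^{\ten p}$.

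For a $q$-cycle $\gamma$ of $TY$, let $\widetilde Q_i(\gamma)\in H_*TY$ be the image of $\varepsilon_i$ under $\e^N(D)\to\e^N(Y)\to Y$. It depends only on the homology class of $\gamma$. Indeed, a chain homotopy is a map out of the cylinder on $D$. The two ends of the cylinder are sections of one levelwise quasi-isomorphism, so they induce the same map on $H_*T\e^N$.

We claim that $\phi(Q_iz)=\widetilde Q_i(\phi z)$. By the definition of the $\msc$-action on $Z$, the composites
\begin{gather*}
\msc(p)\times_G(\Delta^\bullet\times Z^{\times p})\to\msc(p)\times_G(\Delta^\bullet\times Z)^{\times p}\to\msc(p)\times_GX^{\times p}\to X,\\
\msc(p)\times_G(\Delta^\bullet\times Z^{\times p})\to\Delta^\bullet\times Z\to X
\end{gather*}
are equal. The first arrow of the upper line uses the diagonal of $\Delta^\bullet$. It is a levelwise equivalence over the constant object $\msc(p)\times_GZ^{\times p}$. So each line gives a map $H_*(\msc(p)\times_GZ^{\times p})\to H_*TY$, and the two maps agree.

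The lower line takes $e_i\ten z^{\ten p}$ to $\phi(Q_iz)$. To evaluate the upper line, represent $z$ by a map $D\to S_*(\Delta^\bullet\times Z)$. Its projection to the constant object $S_*Z$ factors through $K_{0q}$, so it carries $\varepsilon_i$ to $e_i\ten z^{\ten p}$. Hence the upper line takes $e_i\ten z^{\ten p}$ to $\widetilde Q_i(\phi z)$. This proves the claim.

Now choose a cycle $\gamma\in F^{-s}TY$ which represents $\phi(z)$ and has class $x$. Its representing map factors as $D\to D_{\infty st}\to Y$. The quotient map $D_{\infty st}\to K_{st}$ is a levelwise quasi-isomorphism. The composite $D\to K_{st}$ factors through the truncation $\tau_{\le t}D$, which is levelwise equivalent to $D$ and has finite-dimensional conormalization. In the diagram
\[ K_{0q}\leftarrow\tau_{\le t}D\to K_{st}, \]
both maps send the cycle $\sum_j\imath_j$ to the generator. By the naturality in Lemma~\ref{L:kunneth}, the image of $\varepsilon_i$ in $H_*T\e^N(D_{\infty st})\cong H_*T\e^N(K_{st})$ is $e_i\ten x^{\ten p}$. This class is detected by $\fq_i$, by Proposition~\ref{P:sphere}. Mapping to $Y$ shows that $\widetilde Q_i(\gamma)$ is represented by a cycle in $F^{-s-v^-}$ whose class is $Q_ix$.
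\end{proof}

\end{document}
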